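\documentclass{amsart}
\usepackage{amsfonts,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imag}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\balpha}{\breve{\alpha}}
\newcommand{\dotarg}{\,\cdot\,}
\newcommand{\norm}[2][]{\left\|#2\right\|_{#1}}

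\begin{document}

\title[Global Well-Posedness for DNLS by the Argument Principle]
{Global Well-Posedness for the Derivative Non-Linear Schr\"odinger Equation
by the Argument Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof that the derivative nonlinear
Schr\"odinger equation is globally well-posed in the weighted Sobolev space
$H^{2,2}(\R)$, with Lipschitz dependence on bounded sets. This contains the
theorem of Jenkins, Liu, Perry and Sulem for spectrally generic data. The
reciprocal of the transmission coefficient is conserved, and it has no zeros in
a thin sector along the negative real axis. The argument principle in this
sector, applied to the solution and to a mollification of it, bounds the mass
at high frequencies. The energy then controls the $H^1$ norm. The proof uses no
Riemann--Hilbert problem, perturbation determinant, trace formula, profile
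decomposition or B\"acklund transformation.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This paper gives an elementary proof of global well-posedness for the
derivative nonlinear Schr\"odinger equation (DNLS)
\begin{equation}\label{DNLS1}
iu_t+u_{xx}-i\eps(|u|^2u)_x=0,\qquad \eps=\pm1,
\end{equation}
with data of any size in $H^{2,2}(\R)$. We write $H^{k,k}=H^{k,k}(\R)$ for the
completion of $C_0^\infty(\R)$ in the norm
\[
\norm[H^{k,k}]{f}=\Bigl(\bigl\|(1+x^2)^{k/2}f\bigr\|_2^2
+\bigl\|f^{(k)}\bigr\|_2^2\Bigr)^{1/2}.
\]

The local theory is classical \cite{TF80,HO92,Takaoka99}. Mass, momentum and
energy control the $H^1$ norm when the mass is below $4\pi$ \cite{Wu15}, and
they fail to do so for the algebraic soliton, whose mass is $4\pi$. Larger data
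were first treated by inverse scattering, without solitons in \cite{LPS16,PS18}
and with finitely many in \cite{PSS17,JLPS18}. In particular, Jenkins, Liu,
Perry and Sulem \cite{JLPS18} proved global well-posedness on an open, dense
subset $U$ of $H^{2,2}$. They later extended this to the whole space
\cite{JLPS20}. Both proofs solve a Riemann--Hilbert problem and estimate its
solution in weighted norms.

A second approach derives a priori bounds from the conservation of the
transmission coefficient. Bahouri and Perelman \cite{BP22} obtained global
bounds in $H^{1/2}$ using regularized determinants, profile decompositions and
B\"acklund transformations. Harrop-Griffiths, Killip and Vi\c{s}an \cite{HKV23}
proved that the flow preserves $L^2$-equicontinuity, using determinants, a trace
formula, and an induction in which B\"acklund transformations remove eigenvalues
one at a time. Their result led to well-posedness in $L^2$ \cite{HKNV26}. We
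follow this second approach, and show that in $H^{2,2}$ it needs only a Volterra
series and the argument principle.

As in \cite{JLPS18}, we work with the equation
\begin{equation}\label{DNLS2}
iq_t+q_{xx}+i\eps q^2\bar q_x+\tfrac12|q|^4q=0,\qquad q(x,0)=q_0(x),
\end{equation}
obtained from \eqref{DNLS1} by the gauge transformation
\begin{equation}\label{G}
q=\calG(u)=e^{i\eps\phi}u,\qquad
\phi(x)=\int_x^\infty|u|^2\,dy=\int_x^\infty|q|^2\,dy .
\end{equation}
Both $\calG$ and $\calG^{-1}$ are Lipschitz on bounded subsets of $H^{2,2}$, so
well-posedness passes from either equation to the other. The reflection
$x\mapsto-x$ changes the sign of $\eps$ in \eqref{DNLS2}, and \emph{we take
$\eps=-1$ from now on}. The mass and the energy are
\[
M(q)=\int|q|^2\,dx,\qquad
E(q)=\int\Bigl(|q_x|^2-\tfrac12\imag\bigl(|q|^2\bar q\,q_x\bigr)\Bigr)dx .
\]

The spectral problem of Kaup and Newell \cite{KN78} for \eqref{DNLS2}, written
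for one column $N=(N_1,N_2)$ of the normalized Jost solution, is
\begin{equation}\label{LS}
N_1'=\tfrac i2|q|^2N_1+qN_2,\qquad
N_2'=\bigl(2i\lam-\tfrac i2|q|^2\bigr)N_2-\lam\bar qN_1,
\end{equation}
with $N(-\infty)=(1,0)$ and $\imag\lam\ge0$. The reciprocal of the transmission
coefficient is
\[
\balpha(\lam;q)=\lim_{x\to+\infty}N_1(x).
\]

\begin{definition}[\cite{JLPS18}]\label{def:U}
A potential $q\in H^{2,2}$ belongs to $U$ if the zeros of $\balpha(\dotarg;q)$
in $\{\imag\lam\ge0\}$ are non-real, simple, and finite in number.
\end{definition}

The main step is a bound that does not involve time. Here $\calS$ is the
Schwartz class.

\begin{theorem}\label{thm:bound}
Let $B\subset\calS$ be bounded in $H^{2,2}$. There is a constant $C_B$ such that
$\norm[H^1]{q}\le C_B$ whenever $q\in\calS$ and, for some $q_0\in B$,
\begin{equation}\label{same}
\balpha(\dotarg;q)=\balpha(\dotarg;q_0),\qquad M(q)=M(q_0),\qquad E(q)=E(q_0).
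\end{equation}
\end{theorem}

Standard estimates for cubic Schr\"odinger systems then give our main result.

\begin{theorem}\label{thm:GWP}
Let $T>0$ and let $B$ be a bounded subset of $H^{2,2}$.
\begin{itemize}
\item[(i)] For each $q_0\in H^{2,2}$, problem \eqref{DNLS2} has a solution
$q\in C(\R;H^{2,2})$. It is the only solution in $C(I;H^2)$ on any interval $I$
containing $0$.
\item[(ii)] The map $\calM(q_0,t)=q(\dotarg,t)$ is continuous from
$H^{2,2}\times\R$ to $H^{2,2}$.
\item[(iii)] There is a constant $C_{B,T}$ such that, for all $q_1,q_2\in B$,
\[
\sup_{|t|\le T}\norm[H^{2,2}]{\calM(q_1,t)-\calM(q_2,t)}
\le C_{B,T}\norm[H^{2,2}]{q_1-q_2}.
\]
\end{itemize}
Moreover, $\norm[H^1]{\calM(q_0,t)}$ is bounded on $B\times\R$. The function
$\balpha$ is conserved, so the flow preserves $U$.
\end{theorem}

A bounded subset of $U$ in the sense of \cite{JLPS18} is, by definition, bounded
in $H^{2,2}$. Restricting Theorem \ref{thm:GWP} to $U$ therefore gives all three
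assertions of the global well-posedness theorem \cite[Theorem 1.9]{JLPS18}. The
unrestricted statement includes the main theorem of \cite{JLPS20}. The set $U$
plays no part in our proof, but the same tools give a brief proof of its
genericity, which is \cite[Theorem 1.2]{JLPS18}.

\begin{theorem}\label{thm:dense}
$U$ is an open and dense subset of $H^{2,2}$.
\end{theorem}

The idea behind Theorem \ref{thm:bound} is the following. Along a ray from $0$
to $\infty$ in $\C^+$, the argument of $\balpha$ changes by $-M/2+2\pi Z$, where
$Z\ge0$ counts the zeros between the ray and the negative real axis. Since
$|\balpha|\ge1$ on that axis, we may choose the ray so that $Z=0$ for all
$q_0\in B$, and hence for $q$. Mollifying $u=\calG^{-1}(q)$ at a suitable
frequency hardly affects the change of argument, and it cannot make $Z$ smaller.
It therefore removes almost no mass. So $u$ has little mass at high
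frequencies, and this makes the energy coercive.

Several ingredients come from earlier work. The formula for the change of
argument (Lemma \ref{lemma:wind}) and its use to exclude concentration are due
to Bahouri and Perelman \cite{BP22}. The argument closest to ours is the base
case of the induction in \cite[Section 5]{HKV23}. There $\balpha$ is assumed to
have no zeros in a fixed sector, a gap in frequency is found by pigeonholing,
and phases are compared across the gap. That the zeros for a Schwartz potential
stay away from the negative axis is also known; see \cite{HKV23} and
\cite[Section 2.3]{BP26}. The passage from small high-frequency mass to an $H^1$
bound is in \cite[Proposition 4.1]{KNV23}. The reduction to Zakharov--Shabat
form goes back to \cite{KN78}, and the reduction to a cubic system without
derivatives to Hayashi and Ozawa \cite{HO92}. We prove each of these facts in
the form in which we use it.

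Two choices shorten the proof. First, we fit the sector to the data, so there
are never any zeros to remove and no induction is needed. Second, we compare $u$
with one explicit mollification, using only two estimates for an ordinary
differential equation. These replace the determinant estimates, the
factorization across scales and the trace formula. The first choice uses the
decay of the data, so we do not recover the unweighted results of
\cite{BP22,HKV23}. Nor do we construct the inverse scattering map, which
\cite{JLPS18} provides for the study of large-time asymptotics.

The paper is arranged as follows. Section \ref{sec:prelim} treats a general
Volterra system, and Section \ref{sec:direct} applies it to $\balpha$. Theorem
\ref{thm:bound} is proved in Section \ref{sec:bound} and Theorem \ref{thm:GWP}
in Section \ref{sec:flow}. Appendix \ref{app:HO} checks an algebraic identity,
and Appendix \ref{app:generic} proves Theorem \ref{thm:dense}.

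\subsection*{Notation Index}
\begin{itemize}
\item[$\norm{\cdot}_p$] The norm of $L^p(\R)$
\item[$\bbH$] The compact subset $\{\imag\lam\ge0\}\cup\{\infty\}$ of the
Riemann sphere
\item[$n,\ \ell$] Jost solution \eqref{ZS} and adjoint solution \eqref{adj}
\item[$A$] The limit $n_1(+\infty)$ (Lemma \ref{lemma:volterra})
\item[$R(q)$] The second potential in Zakharov--Shabat form \eqref{R}
\item[$a$] The function $\balpha$ normalized at $\lam=0$ \eqref{two.forms}
\item[$\Gamma_\theta,\ S_\theta$] Ray and sector (Section \ref{sec:wind})
\item[$W_\theta$] Change of argument along $\Gamma_\theta$
\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We use the following standard facts. The inequality
$\norm[\infty]{f}^2\le\norm[2]{f}\norm[2]{f'}$ implies
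\begin{equation}\label{GN}
\norm[6]{f}^3\le\norm[2]{f}^2\norm[2]{f'}.
\end{equation}
The $H^{k,k}$ norm controls $\|x^if^{(j)}\|_2$ for $i+j\le k$, and
$\bigcap_kH^{k,k}=\calS$. The operators $e^{it\partial_x^2}$ form a strongly
continuous group on $H^{k,k}$. For $k\ge1$, Moser's inequality gives
\begin{equation}\label{tame}
\norm[H^{k,k}]{fg}\lesssim
\norm[\infty]{f}\norm[H^{k,k}]{g}+\norm[H^{k,k}]{f}\norm[\infty]{g},
\end{equation}
so $H^{k,k}$ is an algebra. Finally, $H^{1,1}$ embeds compactly in $L^1$, by
Rellich's theorem and the bound
$\int_{|x|>L}|f|\le(2/L)^{1/2}\norm[2]{xf}$.

For $f,g\in L^1$ and $\imag\lam\ge0$, consider the problem
\begin{equation}\label{ZS}
n_1'=fn_2,\qquad n_2'=2i\lam n_2+gn_1,\qquad n(-\infty)=(1,0).
\end{equation}

\begin{lemma}\label{lemma:volterra}
Problem \eqref{ZS} has a unique solution $n$. It is bounded, it depends
continuously in $L^\infty$ on $(f,g)\in L^1\times L^1$, and the limit
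$A(\lam;f,g)=n_1(+\infty)$ exists. Moreover:
\begin{itemize}
\item[(i)] $A$ is analytic in $\lam\in\C^+$. With $A(\infty;f,g)=1$, it is
continuous on $\bbH\times L^1\times L^1$.
\item[(ii)] If also $f,g\in L^2$ and $\imag\lam>0$, then, with
$\beta=\norm[2]{f}\norm[2]{g}/(2\imag\lam)$,
\[
\norm[\infty]{n_1-1}\le e^\beta-1,\qquad
\norm[\infty]{n_2}\le\frac{e^\beta\norm[2]{g}}{2\sqrt{\imag\lam}},\qquad
\norm[2]{n_2}\le\frac{e^\beta\norm[2]{g}}{2\imag\lam}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Problem \eqref{ZS} is equivalent to
$n_2(y)=\int_{-\infty}^ye^{2i\lam(y-z)}g(z)n_1(z)\,dz$ together with
$n_1=1+\calK n_1$, where
\[
(\calK h)(x)=\int_{-\infty}^xf(y)\int_{-\infty}^ye^{2i\lam(y-z)}g(z)h(z)\,dz\,dy .
\]
Put $\gamma(y)=\int_{-\infty}^ye^{-2(y-z)\imag\lam}|g(z)|\,dz$. Then
$|n_2|\le\gamma\norm[\infty]{n_1}$ and
\[
|(\calK h)(x)|\le\int_{-\infty}^x|f(y)|\,\gamma(y)\sup_{z\le y}|h(z)|\,dy .
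\]
Hence $\calK^j$ has norm at most $\norm[1]{f\gamma}^j/j!$ on $L^\infty$. As
$\gamma\le\norm[1]{g}$, the solution is unique and is given by
$n_1=\sum_{j\ge0}\calK^j1$. This series converges uniformly in $x$, in $\lam$,
and in $(f,g)$ in bounded subsets of $L^1\times L^1$. Each term is continuous in
$(f,g)$, uniformly in $x$ and $\lam$.

For $j\ge1$, the value of $\calK^j1$ at $x=+\infty$ has the form
$\int_0^\infty e^{2i\lam s}F_j(s)\,ds$ with $F_j\in L^1$; here $s$ is the sum of
the $j$ differences $y-z$. Such a function is analytic in $\C^+$. By the
Riemann--Lebesgue lemma it is continuous on $\bbH$ and vanishes at $\infty$.
This proves (i).

By Young's inequality, $\norm[2]{\gamma}\le\norm[2]{g}/(2\imag\lam)$ and
$\norm[\infty]{\gamma}\le\norm[2]{g}/(2\sqrt{\imag\lam})$. In particular
$\norm[1]{f\gamma}\le\beta$, and (ii) follows.
\end{proof}

Replacing $(f,g)$ by $(cf,g/c)$ only divides $n_2$ by $c$, so
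\begin{equation}\label{scale}
A(\lam;cf,g/c)=A(\lam;f,g),\qquad c\in\C\setminus\{0\}.
\end{equation}
Given a second pair $(\tilde f,\tilde g)$, let the row vector $\ell$ solve the
adjoint problem
\begin{equation}\label{adj}
\ell_1'=-\tilde g\,\ell_2,\qquad \ell_2'=-2i\lam\ell_2-\tilde f\ell_1,\qquad
\ell(+\infty)=(1,0).
\end{equation}
The function $\ell(-x)$ solves \eqref{ZS} with potentials
$(\tilde g(-x),\tilde f(-x))$, so Lemma \ref{lemma:volterra} applies to $\ell$
as well.

\begin{lemma}\label{lemma:green}
With $n$ and $\ell$ as in \eqref{ZS} and \eqref{adj},
\begin{equation}\label{green}
A(\lam;f,g)-A(\lam;\tilde f,\tilde g)
=\int\bigl((f-\tilde f)\,\ell_1n_2+(g-\tilde g)\,\ell_2n_1\bigr)\,dx .
\end{equation}
\end{lemma}

\begin{proof}
The integrand is the derivative of $\ell n=\ell_1n_1+\ell_2n_2$. This product
tends to $A(\lam;f,g)$ at $+\infty$ and to $\ell_1(-\infty)$ at $-\infty$. The
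special case $(f,g)=(\tilde f,\tilde g)$ shows that
$\ell_1(-\infty)=A(\lam;\tilde f,\tilde g)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Direct Scattering Problem}\label{sec:direct}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we write $\balpha$ in two ways as a value of $A$. We then compute
its change of argument along a ray and estimate it on that ray.

\subsection{Two Forms of the Spectral Problem}

Let $q\in H^{2,2}$, let $u=\calG^{-1}(q)=e^{i\phi}q$, and write
$M=M(q)=M(u)$. Define
\begin{equation}\label{R}
R(q)=\tfrac i2\bar q_x-\tfrac14|q|^2\bar q .
\end{equation}
The map $R:H^{2,2}\to H^{1,1}$ is Lipschitz on bounded sets. Since
$u'=e^{i\phi}(q'-i|q|^2q)$, inequality \eqref{GN} gives
\begin{equation}\label{compare}
\norm[2]{q'}\le(1+M)\norm[2]{u'},\qquad
\max\bigl\{\norm[2]{u'},\norm[2]{R(q)}\bigr\}\le(1+M)\norm[2]{q'} .
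\end{equation}

Each of the two substitutions
\[
n=\bigl(N_1,\ N_2+\tfrac i2\bar qN_1\bigr),\qquad
n=e^{-iM/2}\bigl(e^{i\phi/2}N_1,\ e^{-i\phi/2}N_2\bigr)
\]
turns \eqref{LS}, with its condition at $-\infty$, into \eqref{ZS}. The first
gives $(f,g)=(q,R(q))$, and the second gives $(f,g)=(u,-\lam\bar u)$. Therefore
\begin{equation}\label{two.forms}
\balpha(\lam;q)=A(\lam;q,R(q))=e^{iM/2}a(\lam;u),\qquad
a(\lam;u):=A(\lam;u,-\lam\bar u).
\end{equation}
By Lemma \ref{lemma:volterra}(i), $a(\dotarg;u)$ is analytic in $\C^+$ and
continuous on $\bbH$. It satisfies
\begin{equation}\label{ends}
a(0;u)=1,\qquad a(\infty;u)=e^{-iM/2},\qquad
|a(\lam;u)|\ge1\quad\text{for }\lam\le0 .
\end{equation}
To see the last inequality, let $\lam=-k^2$ with $k>0$, and use \eqref{scale} to
take $(f,g)=(ku,k\bar u)$. Then \eqref{ZS} gives $(|n_1|^2-|n_2|^2)'=0$, so
$|n_1|^2=1+|n_2|^2$.

\subsection{The Argument Principle}\label{sec:wind}

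For $0<\theta\le\pi$ put
\[
\Gamma_\theta=\{se^{i\theta}:0\le s\le\infty\},\qquad
S_\theta=\bigcup_{\theta\le\vartheta\le\pi}\Gamma_\vartheta\subset\bbH .
\]
If $h$ is continuous and nowhere zero on $\Gamma_\theta$, we denote by
$W_\theta(h)$ the increment of a continuous branch of $\arg h$ from $0$ to
$\infty$.

\begin{lemma}\label{lemma:wind}
Let $u\in\calS$ and $0<\theta<\pi$, and suppose that $a(\dotarg;u)$ has no zeros
on $\Gamma_\theta$. If $Z$ is the number of its zeros in $S_\theta$, counted
with multiplicity, then
\[
W_\theta\bigl(a(\dotarg;u)\bigr)=-\tfrac12M(u)+2\pi Z .
\]
\end{lemma}

\begin{proof}
By \eqref{two.forms} and Lemma \ref{lemma:volterra}(i), $a(\lam;su)$ is
continuous in $(\lam,s)\in\Gamma_\pi\times[0,1]$. By \eqref{ends} it does not
vanish there, and
\[
s\longmapsto W_\pi\bigl(a(\dotarg;su)\bigr)+\tfrac12s^2M(u)
\]
takes values in $2\pi\Z$. This function is continuous and vanishes at $s=0$, so
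$W_\pi(a(\dotarg;u))=-\frac12M(u)$. The argument principle in $S_\theta$ gives
$W_\theta-W_\pi=2\pi Z$.
\end{proof}

\begin{lemma}\label{lemma:sector}
If $B$ is bounded in $H^{2,2}$, there is a $\theta\in(0,\pi)$ such that
$|\balpha(\lam;q)|\ge\frac12$ for all $q\in B$ and $\lam\in S_\theta$.
\end{lemma}

\begin{proof}
The pairs $(q,R(q))$ with $q\in B$ are bounded in $H^{1,1}\times H^{1,1}$, so
they lie in a compact subset of $L^1\times L^1$. By Lemma
\ref{lemma:volterra}(i), the functions $\balpha(\dotarg;q)$, $q\in B$, are then
uniformly equicontinuous on $\bbH$ in the chordal metric. They have modulus at
least $1$ on $\Gamma_\pi$, and every point of $S_\theta$ lies within chordal
distance $\pi-\theta$ of $\Gamma_\pi$. It suffices to take $\theta$ close to
$\pi$.
\end{proof}

\subsection{Estimates on a Ray}

The first estimate below is useful for large $|\lam|$ and the second for small
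$|\lam|$.

\begin{lemma}\label{lemma:ray}
Let $0<\theta<\pi$ and $M_0>0$. There is a constant $C=C(\theta,M_0)$ with the
following property. If $u,v\in\calS$ have mass at most $M_0$ and
$\lam\in\Gamma_\theta\setminus\{0,\infty\}$, then
\begin{equation}\label{high}
\bigl|e^{iM(u)/2}a(\lam;u)-1\bigr|\le\exp\bigl(C\norm[2]{u'}/|\lam|\bigr)-1 .
\end{equation}
If in addition $u-v=w'$ with $w\in\calS$, then
\begin{equation}\label{low}
|a(\lam;u)-a(\lam;v)|\le C|\lam|\norm[2]{w}.
\end{equation}
\end{lemma}

\begin{proof}
Note that $\imag\lam=|\lam|\sin\theta$. Estimate \eqref{high} follows from
\eqref{two.forms}, \eqref{compare} and Lemma \ref{lemma:volterra}(ii) with
$(f,g)=(q,R(q))$.

For \eqref{low}, choose $\zeta$ with $\zeta^2=\lam$. By \eqref{scale} we may
compute $a(\lam;u)$ and $a(\lam;v)$ from the pairs
$(f,g)=(\zeta u,-\zeta\bar u)$ and
$(\tilde f,\tilde g)=(\zeta v,-\zeta\bar v)$. These four functions have $L^2$
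norm at most $(M_0|\lam|)^{1/2}$. Lemma \ref{lemma:volterra}(ii) gives
$\norm[\infty]{n}\lesssim1$ and $\norm[2]{n_2}\lesssim|\lam|^{-1/2}$, and then
\eqref{ZS} gives $\norm[2]{n'}\lesssim|\lam|^{1/2}$. The same bounds hold for
$\ell$. Integrating by parts in \eqref{green}, we obtain
\[
|a(\lam;u)-a(\lam;v)|
=\Bigl|\zeta\int\bigl(w\,(\ell_1n_2)'-\bar w\,(\ell_2n_1)'\bigr)\,dx\Bigr|
\lesssim|\lam|\norm[2]{w}. \qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The A Priori Bound}\label{sec:bound}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now prove Theorem \ref{thm:bound}. Let $B$, $q_0$ and $q$ be as in its
statement, and put $u=\calG^{-1}(q)$ and $u_0=\calG^{-1}(q_0)$. Let $M_0$ bound
the mass on $B$, and take $\theta$ from Lemma \ref{lemma:sector}. All constants
in this section depend only on $B$. By \eqref{same} and \eqref{two.forms},
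\begin{equation}\label{iso}
a(\dotarg;u)=a(\dotarg;u_0),\qquad
|a(\dotarg;u)|\ge\tfrac12\quad\text{on }S_\theta .
\end{equation}
For $\kappa\ge1$ define
\[
v_\kappa=(1-\kappa^{-2}\partial_x^2)^{-1}u\in\calS,\qquad
\mu(\kappa)=M(u)-M(v_\kappa),\qquad
\delta(\kappa)=\frac{1+\norm[2]{v_\kappa'}}{\kappa}.
\]
The multiplier $\kappa^2/(\kappa^2+\xi^2)$ takes values in $[0,1]$, so
\begin{equation}\label{mu}
\norm[2]{u-v_\kappa}^2\le\mu(\kappa)\le M_0 .
\end{equation}

\begin{proposition}\label{prop:key}
There is a constant $C_0$ such that $\mu(\kappa)\le C_0\,\delta(\kappa)$ for all
$\kappa\ge1$.
\end{proposition}

\begin{proof}
We omit $\kappa$ from the notation. Since $\mu\le M_0$, we may assume that
$\delta$ is smaller than a constant depending on $B$. On $\Gamma_\theta$
consider
\[
h(\lam)=\frac{a(\lam;v)}{a(\lam;u)} .
\]
We claim that
\begin{equation}\label{discs}
|h(\lam)-1|\le C_1\delta\quad\text{if }|\lam|\le\kappa,\qquad
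|h(\lam)-e^{i\mu/2}|\le C_1\delta\quad\text{if }|\lam|\ge\kappa .
\end{equation}
The first bound follows from \eqref{iso} and \eqref{low}, because $u-v=w'$ with
$w=-\kappa^{-2}v'$. For the second, apply \eqref{high} to $v$ and to $u_0$. If
$|\lam|\ge\kappa$, then $\norm[2]{v'}/|\lam|\le\delta$ and
$\norm[2]{u_0'}/|\lam|\lesssim\delta$. Using \eqref{iso}, we get
\[
e^{iM(v)/2}a(\lam;v)=1+O(\delta),\qquad e^{iM(u)/2}a(\lam;u)=1+O(\delta),
\]
and dividing gives the claim.

We may assume that $C_1\delta\le\frac12$. On each of the two parts of
$\Gamma_\theta$, $h$ then stays in a disc of radius $C_1\delta\le\frac12$
centered on the unit circle. Thus $a(\dotarg;v)$ has no zeros on
$\Gamma_\theta$, and
\[
|W_\theta(h)|\le4\arcsin(C_1\delta)\le2\pi C_1\delta .
\]
Now apply Lemma \ref{lemma:wind}. For $u$ we have $Z=0$ by \eqref{iso}, and for
$v$ we have $Z\ge0$. Hence
\[
W_\theta(h)=W_\theta\bigl(a(\dotarg;v)\bigr)-W_\theta\bigl(a(\dotarg;u)\bigr)
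\ge-\tfrac12M(v)+\tfrac12M(u)=\tfrac12\mu .
\]
Therefore $\mu\le4\pi C_1\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
By Plancherel's theorem,
\[
\int_0^\infty\frac{\norm[2]{v_\kappa'}^2}{\kappa^2}\,\frac{d\kappa}{\kappa}
=\int|\hat u(\xi)|^2\int_0^\infty
\frac{\kappa\,\xi^2}{(\kappa^2+\xi^2)^2}\,d\kappa\,d\xi=\tfrac12M(u).
\]
Thus $\int_1^\infty\delta(\kappa)^2\,d\kappa/\kappa\le1+M_0$. For every $L>1$
there is consequently a $\kappa\in[1,L]$ with
$\delta(\kappa)^2\le(1+M_0)/\log L$. By Proposition \ref{prop:key}, we can fix
$L$, depending only on $B$, so that
\[
\mu(\kappa)\le\tfrac1{14}\quad\text{for some }\kappa\in[1,L].
\]

Write $v=v_\kappa$ and $E=E(q)=E(q_0)$. We have
$\norm[2]{q'}^2\le E+\frac12\norm[6]{q}^3\norm[2]{q'}$, and so
$\norm[2]{q'}^2\le2E+\frac14\norm[6]{q}^6$. Since $|u|=|q|$ and
$|u'|\le|q'|+|q|^3$, it follows that
\[
\norm[2]{u'}^2\le4E+3\norm[6]{u}^6
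\le4E+96\bigl(\norm[6]{v}^6+\norm[6]{u-v}^6\bigr).
\]
On the Fourier side we see that $\norm[2]{v'}^2\le\kappa^2M_0/4$ and
$\norm[2]{(u-v)'}\le\norm[2]{u'}$. By \eqref{GN} and \eqref{mu},
\[
\norm[2]{u'}^2\le4E+24M_0^3L^2+96\,\mu(\kappa)^2\norm[2]{u'}^2 .
\]
The last coefficient is less than $\frac12$, and $E$ is bounded on $B$. Hence
$\norm[2]{u'}$ is bounded, and so is $\norm[H^1]{q}$ by \eqref{compare}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Solution Map}\label{sec:flow}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

It remains to deduce Theorem \ref{thm:GWP}. Equation \eqref{DNLS2} can be
written as
\begin{equation}\label{DNLS3}
q_t=iq_{xx}+q^2\bar q_x+\tfrac i2|q|^4q=iq_{xx}-2iq^2R(q).
\end{equation}
Following \cite{HO92}, we treat $r=R(q)$ as a second unknown and solve the
system
\begin{equation}\label{HO}
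q_t=iq_{xx}-2iq^2r,\qquad r_t=-ir_{xx}+2iqr^2 ,
\end{equation}
whose nonlinearity contains no derivatives.

\subsection{Existence and Uniqueness}

Throughout, $I$ is an interval containing $0$.

\begin{lemma}\label{lemma:energy}
Let $I$ be compact and let $d\in C(I;H^2)\cap C^1(I;L^2)$ satisfy $d(0)=0$.
Suppose that, for one choice of sign,
$|d_t\pm id_{xx}-c\,\bar d_x|\le C|d|$, where $c$ and $c_x$ are bounded on
$\R\times I$. Then $d=0$.
\end{lemma}

\begin{proof}
We have $2\int c\,\bar d\,\bar d_x=-\int c_x\bar d^{\,2}$, and therefore
$\bigl|\frac{d}{dt}\norm[2]{d}^2\bigr|
\le(\norm[\infty]{c_x}+2C)\norm[2]{d}^2$. Apply Gronwall's inequality.
\end{proof}

\begin{lemma}\label{lemma:cons}
Let $(q,r)\in C^1(I;\calS\times\calS)$ solve \eqref{HO}, with $r=R(q)$ at $t=0$.
Then $r=R(q)$ on $I$, so $q$ solves \eqref{DNLS2}. The quantities $M(q)$, $E(q)$
and $\balpha(\dotarg;q)$ do not depend on $t$.
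\end{lemma}

\begin{proof}
Put $d=r-R(q)$. Then $q_t=iq_{xx}-2iq^2R(q)+F$ with $F=-2iq^2d$. Subtracting
identity \eqref{HO.id} of Appendix \ref{app:HO} from the equation for $r$ gives
\[
d_t=-id_{xx}+2iq\bigl(r+R(q)\bigr)d+(\bar q^2\bar d)_x
+\tfrac14\bar q^2F+\tfrac12|q|^2\bar F .
\]
Lemma \ref{lemma:energy} with $c=\bar q^2$ shows that $d=0$.

By \eqref{DNLS3}, $\frac{d}{dt}M(q)=\frac12\int(|q|^4)_x=0$. Next,
$E(q)=2\imag\int q_xr$, and \eqref{HO} gives
\[
\frac{d}{dt}\int q_xr=\int(q_xr_t-q_tr_x)=i\int(q^2r^2-q_xr_x)_x=0 .
\]
Finally, fix $\lam$ with $\imag\lam\ge0$ and set
\[
X=\begin{pmatrix}0&q\\ r&2i\lam\end{pmatrix},\qquad
Y=\begin{pmatrix}-iqr&2\lam q+iq_x\\ 2\lam r-ir_x&4i\lam^2+iqr\end{pmatrix}.
\]
Multiplying out shows that \eqref{HO} is equivalent to $X_t=Y_x+YX-XY$. Let $n$
and $\ell$ solve \eqref{ZS} and \eqref{adj} with potentials $(q,r)$, so that
$n_x=Xn$ and $\ell_x=-\ell X$. Applying \eqref{green} to difference quotients in
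$t$, we find
\[
\frac{d}{dt}\balpha(\lam;q)=\int\ell X_tn\,dx=\int(\ell Yn)_x\,dx .
\]
As $x\to\pm\infty$ we have $\ell Yn=4i\lam^2\ell_2n_2+o(1)$. This tends to zero,
since $\ell$ and $n$ are bounded and $\ell_2(+\infty)=n_2(-\infty)=0$.
\end{proof}

\begin{proposition}\label{prop:global}
Let $B\subset\calS$ be bounded in $H^{2,2}$. For each $q_0\in B$, the system
\eqref{HO} with data $(q_0,R(q_0))$ has a solution in
$C^1(\R;\calS\times\calS)$. It satisfies $\norm[H^1]{q(t)}\le C_B$ for all $t$,
and, for every $T>0$,
\begin{equation}\label{H11}
\sup_{|t|\le T}\bigl(\norm[H^{1,1}]{q(t)}+\norm[H^{1,1}]{r(t)}\bigr)\le C_{B,T}.
\end{equation}
\end{proposition}

\begin{proof}
Let $k\ge1$. Since $H^{k,k}$ is an algebra, the contraction mapping principle
gives a unique maximal solution in $H^{k,k}\times H^{k,k}$. Its norm $y_k(t)$
becomes unbounded at any finite endpoint of its interval of existence. By
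Duhamel's formula and \eqref{tame}, for $|t|\le T$,
\begin{equation}\label{gronwall}
y_k(t)\le C_{k,T}\,y_k(0)
+C_{k,T}\Bigl|\int_0^t\bigl(\norm[\infty]{q(s)}+\norm[\infty]{r(s)}\bigr)^2
y_k(s)\,ds\Bigr| .
\end{equation}
So $y_k$ stays bounded on bounded time intervals on which $q$ and $r$ are
bounded in $L^\infty$. As $H^{1,1}\subset L^\infty$, the maximal interval $I$ is
the same for all $k$, and $(q,r)\in C^1(I;\calS\times\calS)$.

Lemma \ref{lemma:cons} and Theorem \ref{thm:bound} give
$\norm[H^1]{q(t)}\le C_B$ on $I$. By \eqref{compare}, this bounds both
$\norm[\infty]{q(t)}$ and $\norm[2]{r(t)}$. The dispersive estimate
$\|e^{it\partial_x^2}f\|_\infty\le|t|^{-1/2}\norm[1]{f}$ now yields
\[
\norm[\infty]{r(t)}\le\norm[H^1]{r(0)}
+2\Bigl|\int_0^t|t-s|^{-1/2}\norm[\infty]{q(s)}\norm[2]{r(s)}^2\,ds\Bigr|
\lesssim_B1+|t|^{1/2}.
\]
Hence $I=\R$, and \eqref{H11} follows from \eqref{gronwall} with $k=1$.
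\end{proof}

\subsection{Lipschitz Continuity}

\begin{proposition}\label{prop:lip}
For the solutions of Proposition \ref{prop:global}, the map $q_0\mapsto q(t)$ is
Lipschitz from $B$ to $H^{2,2}$, uniformly for $|t|\le T$.
\end{proposition}

\begin{proof}
Call a quantity \emph{controlled} in a given norm if it is a bounded and
Lipschitz function of $q_0\in B\subset H^{2,2}$ in that norm, uniformly for
$|t|\le T$. The data $(q_0,R(q_0))$ are controlled in $H^{1,1}$. Apply Duhamel's
formula to the difference of two solutions of \eqref{HO}. The algebra property,
\eqref{H11} and Gronwall's inequality show that $q$ and $r$ are controlled in
$H^{1,1}$. By \eqref{R},
\[
q_x=2i\bar r+\tfrac i2|q|^2q ,
\]
so $q_x$ is controlled in $H^{1,1}$ too. Thus $q_{xx}$ and $xq_x$ are controlled
in $L^2$, and $xq$ is controlled in $H^1\subset L^\infty$. Finally,
\[
(x^2q)_t-i(x^2q)_{xx}=-4ixq_x-2iq-2i(xq)^2r .
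\]
The right side and the initial value $x^2q_0$ are controlled in $L^2$. By
Duhamel's formula, so is $x^2q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:GWP}]
Apply Proposition \ref{prop:lip} to the Schwartz functions in an open ball of
$H^{2,2}$, which are dense in that ball. The map $q_0\mapsto q$ extends to a
Lipschitz map from the ball to $C([-T,T];H^{2,2})$. The right side of
\eqref{DNLS3} is continuous from $H^2$ to $L^2$, so the limits solve
\eqref{DNLS2}. Since the ball and $T$ are arbitrary, this proves existence and
(iii). Assertion (ii) follows from (iii) and continuity in $t$. The $H^1$ bound
passes to the limit, and so does the conservation of $\balpha$, by
\eqref{two.forms} and Lemma \ref{lemma:volterra}(i).

For uniqueness, let $q$ and $\tilde q$ be solutions in $C(I;H^2)$ with the same
data. We may assume that $I$ is compact. By \eqref{DNLS3}, both lie in
$C^1(I;L^2)$, and $d=q-\tilde q$ satisfies
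\[
d_t-id_{xx}-q^2\bar d_x
=(q^2-\tilde q^2)\,\overline{\tilde q_x}
+\tfrac i2\bigl(|q|^4q-|\tilde q|^4\tilde q\bigr).
\]
The functions $q$, $\tilde q$ and their first $x$-derivatives are bounded, so
the right side is $O(|d|)$. Lemma \ref{lemma:energy} with $c=q^2$ gives $d=0$.
\end{proof}

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Equation for \texorpdfstring{$R(q)$}{R(q)}}\label{app:HO}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $q\in C^1(I;\calS)$ and $R=R(q)$, and suppose that
$q_t=iq_{xx}-2iq^2R+F$. We check that
\begin{equation}\label{HO.id}
R_t=-iR_{xx}+2iqR^2+\tfrac i2\bar F_x-\tfrac14\bar q^2F-\tfrac12|q|^2\bar F .
\end{equation}
Write $p=\bar q$, so that $R=\frac i2p_x-\frac14qp^2$ and
\[
R_t=\tfrac i2p_{tx}-\tfrac14p^2q_t-\tfrac12qp\,p_t .
\]
This expression is real-linear in $q_t$, which accounts for the terms in $F$. We
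may therefore take $F=0$. The complex conjugate of \eqref{DNLS3} is
\[
p_t=-ip_{xx}+q_xp^2-\tfrac i2q^2p^3=-2R_x+\tfrac12q_xp^2+2iqpR .
\]
The three terms of $R_t$ are then
\begin{align*}
\tfrac i2p_{tx}&=-iR_{xx}+\tfrac i4q_{xx}p^2+\tfrac i2q_xpp_x-(qpR)_x,\\
-\tfrac14p^2q_t&=-\tfrac i4q_{xx}p^2+\tfrac i2q^2p^2R,\\
-\tfrac12qp\,p_t&=qpR_x-\tfrac14qq_xp^3-iq^2p^2R .
\end{align*}
Their sum is
\[
-iR_{xx}+q_xp\bigl(\tfrac i2p_x-\tfrac14qp^2-R\bigr)
-qR\bigl(p_x+\tfrac i2qp^2\bigr)=-iR_{xx}+2iqR^2 .
\]

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Generic Potentials}\label{app:generic}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Nothing above depends on this appendix. As in \cite{JLPS18}, we perturb a
compactly supported potential by a bump with disjoint support. We vary the phase
of the bump, on which $\balpha$ depends explicitly.

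\begin{proof}[Proof of Theorem \ref{thm:dense}]
The map $q\mapsto\balpha(\dotarg;q)$ is continuous from $H^{2,2}$ to $C(\bbH)$.
Rouch\'e's theorem, applied in small discs around the zeros, shows that $U$ is
open.

For density, it suffices to approximate $q\in C_0^\infty(\R)$. Fix $x_0$ to the
right of its support, and let $\varphi=\eta\chi$, where $\eta>0$ and
$\chi\in C_0^\infty(x_0,\infty)$ is nonnegative and nonzero. Let $n$ solve
\eqref{ZS} with potentials $(q,R(q))$, and let $\ell$ solve \eqref{adj} with
potentials $(\varphi,R(\varphi))$. Define entire functions of $\lam$ by
\[
F=\ell_1(x_0)\,n_1(x_0),\qquad G=\ell_2(x_0)\,n_2(x_0).
\]
Multiplying $\varphi$ by $e^{i\tau}$ leaves $\ell_1$ unchanged and multiplies
$\ell_2$ by $e^{i\tau}$. By the proof of Lemma \ref{lemma:green}, $\balpha$ is
the product of the adjoint and Jost solutions at any point. Hence
\[
\balpha(\lam;q+e^{i\tau}\varphi)=F(\lam)+e^{i\tau}G(\lam),\qquad\tau\in\R .
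\]
In particular $F\to1$ and $G\to0$ as $\lam\to\infty$ in $\bbH$.

The entire function $n_1(x_0)=\balpha(\lam;q)$ tends to $1$ at infinity in
$\bbH$, so it has finitely many zeros $\lam_j$ there. At these points
$n_2(x_0)\ne0$, because $n$ never vanishes. As $\eta\to0$, we have $\ell_1\to1$
uniformly in $x$ and in $\imag\lam\ge0$, while
\[
\ell_2(x_0)=\eta\int e^{2i\lam(y-x_0)}\chi(y)\,\ell_1(y)\,dy .
\]
Choose the support of $\chi$ so close to $x_0$ that
$\real e^{2i\lam_j(y-x_0)}>0$ on it for all $j$. For all small $\eta$, the zeros
of $F$ in $\bbH$ are then the $\lam_j$, and $G(\lam_j)\ne0$. So $F$ and $G$ have
no common zero in $\bbH$, and each point of $\bbH$ is a zero of
$F+e^{i\tau}G$ for at most one value of $e^{i\tau}$.

If $FG'-F'G\equiv0$, then $G/F$ is constant, so $G\equiv0$. In that case $F$ has
no zeros in $\bbH$, and $q+\varphi\in U$. Otherwise $FG'-F'G$ has countably many
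zeros, and every multiple zero of $F+e^{i\tau}G$ is one of them. Every real zero
of $F+e^{i\tau}G$ is a zero of $|F|^2-|G|^2$. This function is real-analytic on
$\R$ and tends to $1$, so it also has countably many zeros. Thus, for all but
countably many $\tau$, the zeros of $F+e^{i\tau}G$ in $\bbH$ are simple and
non-real. They are finite in number, since this entire function tends to $1$ at
infinity in $\bbH$. For such $\tau$ we have $q+e^{i\tau}\eta\chi\in U$, and
$\eta$ is arbitrarily small.
\end{proof}

\end{document}
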